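\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\PC}{\mathcal{PC}_\e}
\newcommand{\Pot}{\mathrm{Pot}}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Mumford--Shah limits on stationary random graphs]{Approximation of the Mumford--Shah functional on general stationary random graphs}
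\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak-membrane energies on a stationary, ergodic and isotropic random graph $\Gamma$-converge almost surely to a Mumford--Shah functional, provided that the mean number of vertices and edges and the mean edge length per unit volume are finite. No uniform bound on holes, clusters, degrees or edge lengths is required. The limit is non-trivial exactly when the graph carries a bounded stationary flow with non-zero flux, and on connected graphs this condition also yields compactness. The result applies in every dimension to the Poisson--Delaunay graph and to random geometric graphs of any radius above the percolation threshold.
\end{abstract}
\maketitle

\section{Introduction}
In the approach to image segmentation of Mumford and Shah \cite{MS}, an image $g:D\to\R^m$ on a domain $D\subset\R^d$ is replaced by a minimizer of
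\begin{equation}\label{MS}
c_1\int_D|\nabla u|^2\,dz+c_2\Hd(S_u)+c_3\int_D|u-g|^q\,dz,
\end{equation}
where $S_u$ is the jump set of $u$. The simplest discretization of \eqref{MS} is the weak membrane, in which squared finite differences are cut off at a threshold. On the square lattice its limit has an anisotropic surface term \cite{Ch}.

Ruf \cite[Theorem 4.3]{Ruf} removed the anisotropy by using a random point set whose law is invariant under rotations. His theorem concerns \emph{admissible} graphs: the points are at least $r$ apart, every ball of radius $R$ contains one of them, and the edges have bounded length and include all Voronoi neighbors. These bounds enter through interpolation, through doubling and Poincar\'e inequalities, and through the homogenization theorems of \cite{ACG,ACR}. They also underlie the later work \cite{BCR}. They hold for the random parking process, but they exclude independently sampled points.

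For $n$ independent points, Caroccia, Chambolle and Slep\v cev \cite{CCS} obtained the Mumford--Shah functional on random geometric graphs whose mean degree grows faster than $\log n$. At bounded mean degree the two parts of the energy have been studied separately. The Dirichlet energy was homogenized by Braides and Caroccia \cite{BC} in the plane, by Faggionato \cite{Fa} on general point processes, and quantitatively by Armstrong and Venkatraman \cite{AV}; see also \cite{Car} for compactness. Braides and Piatnitski \cite{BP} found the limit of the perimeter on the planar Poisson--Delaunay graph. Their compactness lemma holds in all dimensions, but they leave the limit for $d\ge3$ open. They had earlier treated weak membranes on a planar lattice with random defects \cite{BP08}. We know of no convergence result for the weak membrane on a Poisson graph of bounded mean degree.

\bigskip\noindent{\bf The main approximation result}

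\medskip\noindent
Let $G=(\LL,\mathcal E)$ be a random graph with vertices in $\R^d$, $d\ge 2$. Let $f$ be bounded and nondecreasing with $f(0)=0$ and $f'(0)=\alpha>0$, and let $g_\e$ be a discretization of $g$. A model case of our energies is
\[
F_{\e,g}(u)=\sum_{\substack{(x,y)\in\mathcal E\\ \e x,\e y\in D}}\e^{d-1}f\Big(\frac{|u(\e x)-u(\e y)|^2}{\e}\Big)+\sum_{\e x\in\e\LL\cap D}\e^d|u(\e x)-g_\e(\e x)|^q .
\]
Theorems \ref{t.main} and \ref{t.poisson} can be summarized as follows.

\begin{theorem*}
Let $G$ be stationary, ergodic and isotropic, with finite mean number of vertices and edges and finite mean edge length per unit volume. Then almost surely $F_{\e,g}$ $\Gamma$-converges to \eqref{MS} with deterministic $c_1\in[0,\infty]$, $c_2\in[0,\infty)$ and $c_3>0$. If $G$ carries a bounded stationary flow with non-zero flux, then $c_1,c_2>0$; otherwise $c_1=c_2=0$. In the first case, if $G$ is connected, almost minimizers converge up to subsequences to minimizers of \eqref{MS}.

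In every dimension, all three constants are positive and finite for the Poisson--Delaunay graph and for the infinite cluster of every supercritical random geometric graph.
\end{theorem*}

We add some comments.
\begin{itemize}
\item[(i)] The multi-body interactions of \cite{Ruf} are included, so that \cite[Theorem 4.3]{Ruf} is a special case (Remark \ref{r.ruf}).
\item[(ii)] If the edge lengths have a finite second moment, then $c_1<\infty$. On a connected graph with $c_2>0$, the constant $c_1/\alpha$ is then the usual effective conductivity. This separation of bulk and surface effects, known under uniform bounds \cite{BDV,CDSZ,Ruf}, fails on general graphs (Example \ref{ex.sep}). Hence the results on the two parts of the energy cannot simply be combined.
\item[(iii)] We also prove a homogenization theorem without isotropy. There the first moment of the edge lengths cannot be replaced by any lower moment (Example \ref{ex.moment}).
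\item[(iv)] We treat only the quadratic bulk exponent and graphs whose law does not depend on $\e$. Without isotropy, we do not identify the limit when the effective densities vanish, or are infinite, in some but not all directions.
\end{itemize}

\medskip\noindent{\bf Plan of the paper}

\medskip\noindent
Section \ref{s.setting} introduces the graphs and the energies. The general theorems are stated in Section \ref{s.results} and applied in Section \ref{s.appl}.

Section \ref{s.hom} proves the homogenization theorem. The main point is to define the bulk density through gradients closed in $L^1$ rather than in $L^2$. The dual objects are then \emph{bounded} flows, which hardly feel broken edges, and they give the lower bound. For the upper bound we use the classical harmonic coordinates of homogenization theory \cite{JKO}, and we convert an $L^1$-error into few broken edges by rounding. The surface tension comes from a volume problem through the coarea formula, an idea used in periodic media by Chambolle and Thouroude \cite{ChT}.

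Section \ref{s.comp} derives compactness from the same flows. Its last step is modeled on Allard's strong constancy lemma \cite{All} and on its use in \cite{DR}.

\section{Setting and preliminaries}\label{s.setting}
Throughout, $d\ge2$, $m\ge1$, $q>1$, and $D\subset\R^d$ is a bounded Lipschitz domain. We write $\be_1,\dots,\be_d$ for the standard basis and $\ell_\xi(x)=\xi\cdot x$. The space $L^0(D,\R^m)$ of measurable functions carries the complete metric of convergence in measure. Constants $C$ do not depend on $\e$.

\subsection{Special functions of bounded variation}
Our notation is that of \cite{AFP}. We use two known facts.

(B1) There are smooth, compactly supported, $1$-Lipschitz maps $T_N:\R^m\to\R^m$ with $T_N(t)=t$ for $|t|\le N$. If $u\in GSBV^2$, then $T_Nu\in SBV^2$, $\nabla T_Nu=\nabla T_N(u)\nabla u$, $S_{T_Nu}\subset S_u$ with the same normal, and $\Hd(S_u\setminus S_{T_Nu})\to0$. Conversely, $u\in L^0$ belongs to $GSBV^2$ if all $T_Nu$ belong to $SBV^2$ and $\int|\nabla T_Nu|^2+\Hd(S_{T_Nu})$ is bounded. See \cite{Amb} and \cite[Section 2.1]{Ruf}.

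(B2) Let $B\supset\overline D$ be an open ball, $u\in SBV^2(B,\R^m)\cap L^\infty$, and let $\varphi\geq0$ be continuous and even. By \cite[Theorem 3.1]{CT} there are $u_n$ with $u_n\to u$ in $L^1$, $\nabla u_n\to\nabla u$ in $L^2$ and
\[
\limsup_n\int_{S_{u_n}\cap\overline D}\varphi(\nu_{u_n})\,d\Hd\le\int_{S_u\cap\overline D}\varphi(\nu_u)\,d\Hd .
\]
In $B$, the set $\overline{S_{u_n}}$ is a finite union of $(d-1)$-simplices and differs from $S_{u_n}$ by an $\Hd$-null set, and $u_n\in W^{1,\infty}(B\setminus\overline{S_{u_n}})$.

\subsection{Stationary random graphs}
Let $(\tau_z)_{z\in\R^d}$ be a measurable, measure preserving, ergodic group action on a probability space $\Omega$. We consider a random locally finite set $\LL\subset\R^d$ and a random set $\mathcal E\subset\LL^2$ of directed edges without loops, such that $\LL\circ\tau_z=\LL+z$ and $\mathcal E\circ\tau_z=\mathcal E+(z,z)$. Paths may use edges in either direction. We call $G=(\LL,\mathcal E)$ \emph{isotropic} if its law is invariant under $SO(d)$; in that case we take for $\Omega$ the space of configurations.

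An edge $e=(x_e,y_e)$ has root $x_e$, tip $y_e$, vector $\vec e=y_e-x_e$ and length $|e|$. The edges are grouped into \emph{stars} by one of two fixed rules: either every edge is a star (pairwise interactions), or all edges with a common root form a star (multi-body interactions). A star $s$ has root $x_s$ and radius $r_s=\max_{e\in s}|e|$. In expressions such as $s\subset A$ we identify $s$ with its set of vertices. For functions $v$ on vertices and $w$ on edges we set
\[
dv(e)=v(y_e)-v(x_e),\qquad |w|_s=\max_{e\in s}|w(e)|.
\]

A measurable function $a$ of $\omega$ and of a vertex, edge or star is \emph{stationary} if it is invariant under simultaneous shifts. Its mean $\av a$ is the expected sum of $a$ over the vertices, edges or stars rooted in $[0,1)^d$. This is an integral with respect to a Palm measure. For edges, the mass transport principle allows us to use tips instead of roots. Our standing assumption is
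\begin{equation}\tag{H}\label{H}
0<\gamma:=\E\,\#(\LL\cap[0,1)^d)<\infty,\qquad \av{1+|e|}<\infty .
\end{equation}
Let $\mathcal C(x)$ be the Voronoi cell of $x\in\LL$. We identify functions on $\e\LL$ with the class $\PC$ of functions that are constant on each $\e\mathcal C(x)$, and we write $d_\e u(e)=u(\e y_e)-u(\e x_e)$.

\begin{lemma}\label{l.erg}
Let $a$ be stationary with $\av{|a|}<\infty$, and let $x$ denote the root (for edges, alternatively the tip). Almost surely the following holds for all bounded Borel sets $A$ with $|\partial A|=0$.
\begin{itemize}
\item[(i)] If $b_\e\in\PC$ are uniformly bounded and $b_\e\to b$ in measure on $A$, then $\e^d\sum_{\e x\in A}a\,b_\e(\e x)\to\av a\int_Ab$.
\item[(ii)] For each $\delta>0$, only $o(\e^{1-d})$ stars satisfy $\e s\cap A\ne\emptyset$ and $\e r_s\ge\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
By the ergodic theorem, every fixed ball contains a point of $\e\LL$ for small $\e$. Hence the diameters of the rescaled cells meeting $A$ tend to zero uniformly. Summing over the objects attached to a vertex, we may assume that $a$ is a vertex function. The stationary field $\bar a=a(x)/|\mathcal C(x)|$ on $\mathcal C(x)$ has expectation $\av a$. By the ergodic theorem \cite[Chapter 7]{JKO}, $\bar a(\cdot/\e)\rightharpoonup\av a$ in $L^1_{\rm loc}$; in particular these functions are equi-integrable. The sum in (i) is the integral of $\bar a(\cdot/\e)b_\e$ over the cells with nuclei in $A$, and (i) follows.

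Each star in (ii) contains an edge with $\e|e|\ge\delta$ and an endpoint in $(A+B_\delta)/\e$. For small $\e$, the number of such edges is at most $\e\delta^{-1}\sum|e|\one_{|e|>N}$, summed over the edges with an endpoint in that set. Apply (i) and let $N\to\infty$.
\end{proof}
Applying (i) to $|a|\one_{|e|>N}$ or $|a|\one_{r_s>N}$ shows that edges or stars of size at least $\delta/\e$ do not contribute to the sums in (i). We call them \emph{long}. The lemma will be applied to countably many functions $a$, chosen independently of the sequences $u_\e$ under study. Thus one null set suffices.

\subsection{The weak-membrane energies}
Let $f$ be a function of finite multisets $\p$ in $[0,\infty)$, and let $\|\p\|$ be the sum of the entries. On the multisets of the sizes that occur we assume:
\begin{itemize}
\item[(f1)] $f$ is nondecreasing in each entry.
\item[(f2)] $c_f\min\{\|\p\|,1\}\le f(\p)\le C_f\min\{\|\p\|,1\}$ with $c_f>0$, and $f(\p)/\|\p\|\to\alpha$ as $\|\p\|\to0$.
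\item[(f3)] The value of $f$ on $l$ entries equal to $t$ and $k-l$ entries equal to $0$ converges as $t\to\infty$ to a number $\beta(l,k)$, uniformly in $0\le l\le k$.
\end{itemize}
Then $\beta$ is nondecreasing in $l$, $\beta(0,k)=0$, and $c_f\le\beta(l,k)\le C_f$ for $l\ge1$. Condition (f3) is automatic for stars of bounded size and for $f(\p)=f_0(\|\p\|)$. For $u\in\PC$ with values in $\R^m$ we define
\begin{align*}
F_\e(u)&=\e^{d-1}\sum_sf(\p_s),\qquad \p_s=\{\e^{-1}|d_\e u(e)|^2:\ e\in s,\ \e x_e,\e y_e\in D\},\\
F_{\e,g}(u)&=F_\e(u)+\e^d\sum_{\e x\in\e\LL\cap D}|u(\e x)-g_\e(\e x)|^q .
\end{align*}
Both are $+\infty$ outside $\PC$. By (f1), $F_\e(T_Nu)\le F_\e(u)$. On the data $g_\e\in\PC$ we assume that almost surely
\begin{equation}\tag{G}\label{G}
g_\e\to g\ \text{ in }L^0(D,\R^m),\qquad \lim_{N\to\infty}\limsup_{\e\to0}\e^d\sum_{\e x\in D}|g_\e(\e x)|^q\one_{|g_\e(\e x)|>N}=0 .
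\end{equation}
Then $g\in L^q$ by Lemma \ref{l.erg}. For example, $g_\e$ may consist of local averages of a bounded image.

\section{Statement of the general results}\label{s.results}
\subsection{The effective densities}
Let $X$ be the Banach space of stationary edge functions with norm $\|w\|_X=\av{|w|_s}$, the mean being taken over stars. Its dual, for the pairing $\av{\sigma w}$ over edges, has the norm $\|\sigma\|_*=\operatorname{ess\,sup}_s\sum_{e\in s}|\sigma(e)|$. Let $\Pot$ be the closure in $X$ of the gradients $d\psi$ of bounded stationary vertex functions.

A \emph{flow} is an element $\sigma\in X^*$ that annihilates $\Pot$; thus flows are bounded by definition. By mass transport, the condition on $\sigma$ is Kirchhoff's node law: almost surely
\begin{equation}\label{kirch}
\sum_e\sigma(e)\,dv(e)=0\quad\text{for all finitely supported }v .
\end{equation}
The \emph{flux} of $\sigma$ is $j(\sigma)=\av{\sigma\vec e\,}\in\R^d$. We call $G$ \emph{nondegenerate} if the fluxes span $\R^d$. The bulk density is
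\[
h(\xi)=\inf\{\av{\chi^2}:\ \chi\in d\ell_\xi+\Pot\}\in[0,\infty],\qquad\xi\in\R^d .
\]
For a matrix, $h$ denotes the sum of the values on its rows.

For $A\subset\LL$ and a star $s$ with $k$ edges, let $\beta_s(A)=\beta(l,k)$, where $l$ edges of $s$ have exactly one endpoint in $A$. For scalar $w$ put $J_s(w)=\int_\R\beta_s(\{w>t\})\,dt$. For bounded Borel sets $A\subset\R^d$ and $\nu\in\R^d$ define
\begin{equation}\label{cell}
\m_\nu(A)=\inf_{w:\LL\cap A\to\R}\Big\{\sum_{s\subset A}J_s(w)+\sum_{s\not\subset A}\Big(\one_A(x_s)J_s(\ell_\nu)+4C_f\max_{s\cap A}|w-\ell_\nu|\Big)\Big\},
\end{equation}
with $\max_\emptyset=0$. The last term is a relaxed boundary condition.

\begin{proposition}\label{p.dens}
Assume \eqref{H}.
\begin{itemize}
\item[(i)] $h(\xi)=\sup\{2\xi\cdot j(\sigma)-\av{\sigma^2}:\sigma\text{ a flow}\}$. The set $\{h<\infty\}$ is a subspace, on which the infimum defining $h$ is attained at some $\chi_\xi$ linear in $\xi$.
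\item[(ii)] There is a deterministic, even, one-homogeneous Lipschitz function $\varphi$ such that almost surely $\e^d\m_\nu(A/\e)\to\varphi(\nu)|A|$ for all $\nu$ and all bounded Borel sets $A$ with $|\partial A|=0$.
\item[(iii)] $C^{-1}\varphi(\nu)\le\dist_X(d\ell_\nu,\Pot)=\sup\{\nu\cdot j(\sigma):\sigma\text{ a flow},\ \|\sigma\|_*\le1\}\le C\varphi(\nu)$.
\end{itemize}
\end{proposition}
In particular, $G$ is nondegenerate if and only if $\varphi>0$ on $S^{d-1}$, and then $h(\xi)\ge|\xi|^2/C$. If $\av{|e|^2}<\infty$, then $h$ is finite.

\subsection{Stochastic homogenization}
Set
\[
F(u)=\alpha\int_Dh(\nabla u)\,dz+\int_{S_u}\varphi(\nu_u)\,d\Hd\qquad\text{for }u\in GSBV^2(D,\R^m),
\]
and $F=+\infty$ elsewhere. If every flux vanishes, we set instead $F\equiv0$.

\begin{theorem}\label{t.hom}
Assume \eqref{H} and one of the following:
\begin{itemize}
\item[(a)] $G$ is nondegenerate and $h$ is finite;
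\item[(b)] $G$ is nondegenerate and $h=+\infty$ on $\R^d\setminus\{0\}$;
\item[(c)] every flux vanishes.
\end{itemize}
Then almost surely $F_\e$ $\Gamma$-converges to $F$ in $L^0(D,\R^m)$ and in $L^r(D,\R^m)$ for all $1\le r<\infty$.
\end{theorem}

\subsection{Compactness, separation of scales and convergence of minimizers}
The discrete total variation of $v\in\PC$ is $V_\e(v)=\e^{d-1}\sum_{\e s\subset D}|d_\e v|_s$.

\begin{theorem}\label{t.comp}
Assume \eqref{H}, and let $G$ be connected and nondegenerate. Almost surely, every sequence $v_\e\in\PC$ with $\e\to0$ and $\|v_\e\|_\infty+V_\e(v_\e)\le C$ is precompact in $L^1(D)$.
\end{theorem}

\begin{theorem}\label{t.sep}
If in addition $\av{|e|^2}<\infty$, then $h$ is the effective conductivity:
\begin{equation}\label{cond}
h(\xi)=\inf\{\av{|d\ell_\xi+d\psi|^2}:\ \psi\text{ bounded and stationary}\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t.min}
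Under \eqref{G} and the assumptions of Theorem \ref{t.hom}, almost surely $F_{\e,g}$ $\Gamma$-converges in $L^0$ and in $L^1$ to $F_g(u)=F(u)+\gamma\int_D|u-g|^q$.

If $G$ is connected and nondegenerate, then $\inf F_{\e,g}\to\min F_g$. Every sequence with $F_{\e,g}(u_\e)-\inf F_{\e,g}\to0$ is precompact in $L^0$, and its cluster points minimize $F_g$. If we set $u_\e=0$ at the nuclei outside $D$, precompactness holds in $L^q$ when $|\mathcal C(x)|$ is bounded, and in $L^r$ for all $r<q$ when $|\mathcal C(x)|$ has finite moments of all orders.
\end{theorem}

\section{The main result and its applications}\label{s.appl}
\subsection{Approximation of the Mumford--Shah functional}
\begin{theorem}\label{t.main}
Let $G$ be isotropic, and assume \eqref{H}, \eqref{G} and {\rm(f1)--(f3)}. Set $c_1=\alpha h(\be_1)$, $c_2=\varphi(\be_1)$ and $c_3=\gamma$. Almost surely the following holds, with $\Gamma$-convergence in $L^0$ and in $L^1$.
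\begin{itemize}
\item[(i)] If every flux vanishes, then $c_1=c_2=0$ and $F_{\e,g}$ $\Gamma$-converges to $c_3\int_D|u-g|^q$.
\item[(ii)] Otherwise $c_1\in(0,\infty]$, $c_2\in(0,\infty)$, and $F_{\e,g}$ $\Gamma$-converges to the functional \eqref{MS} on $L^q\cap GSBV^2(D,\R^m)$, extended by $+\infty$. If $c_1=\infty$, the first term imposes $\nabla u=0$. If $\av{|e|^2}<\infty$, then $c_1<\infty$.
\item[(iii)] If $G$ is connected in case {\rm(ii)}, then infima and almost minimizers converge as in Theorem \ref{t.min}. If moreover $\av{|e|^2}<\infty$, then $c_1/\alpha$ is given by \eqref{cond}.
\end{itemize}
\end{theorem}
\begin{proof}
Rotations map flows to flows. So the fluxes form a rotation invariant subspace, which is $\{0\}$ or $\R^d$, and $h(\xi)=h(\be_1)|\xi|^2$ for $\xi\neq0$. Thus one of (a)--(c) holds. The law of $\m_\nu(B_R)$ depends only on $R$ and $|\nu|$, so $\varphi(\nu)=\varphi(\be_1)|\nu|$. Now apply Proposition \ref{p.dens} and Theorems \ref{t.sep} and \ref{t.min}.
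\end{proof}

\subsection{Poisson graphs}
Let $\mathcal P$ be a homogeneous Poisson process. The Delaunay graph joins Voronoi neighbors. The random geometric graph joins points at distance at most $r$; let $r_c$ be its percolation threshold. In both graphs we include both orientations of each edge. The $k$-nearest-neighbor graph joins each point to the $k$ points closest to it. In the last two models there is at most one infinite cluster \cite{MR,HM}.

\begin{theorem}\label{t.poisson}
In every dimension $d\ge2$ the following graphs are connected, isotropic and nondegenerate, and satisfy $\av{1+|e|^2}<\infty$:
\begin{itemize}
\item[(i)] the Delaunay graph of $\mathcal P$;
\item[(ii)] the infinite cluster of the random geometric graph, for every $r>r_c$;
\item[(iii)] the infinite cluster of the $k$-nearest-neighbor graph, for all sufficiently large $k$.
\end{itemize}
Hence all conclusions of Theorem \ref{t.main}{\rm(ii)--(iii)} hold, with $0<c_1,c_2<\infty$. For the random geometric graph with $r<r_c$ one has $c_1=c_2=0$.
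\end{theorem}

The proof is a standard block argument; compare the channel property in \cite{BP}.

\begin{lemma}\label{l.block}
For every $k_0$ there is $p_0>0$ with the following property. Assume \eqref{H} and let $K,C_0>0$. Suppose that each site of $\Z^d$ is open or closed, that it is closed with probability at most $p_0$, and that sets of sites at $\ell^\infty$-distance larger than $k_0$ are independent. Suppose that for each nearest-neighbor path $z_0,\dots,z_N$ of open sites, $G$ contains a path that starts within $C_0K$ of $Kz_0$, ends within $C_0K$ of $Kz_N$, and stays within $C_0K$ of $\{Kz_0,\dots,Kz_N\}$. Then $\varphi(\be_1)>0$.
\end{lemma}
\begin{proof}
Fix an integer $n_0>C_0$. Split $\{-n_0,\dots,n+n_0\}\times\{0,\dots,n-1\}^{d-1}$ into $n^{d-2}$ planar rectangles parallel to $\be_1,\be_2$. In one rectangle there are at most $Cn8^N$ self-avoiding $*$-paths (diagonal steps allowed) with $N\ge n$ sites from top to bottom. Each has at least $N/2$ closed sites with probability at most $2^Np_0^{N/(2(2k_0+1)^2)}$. For small $p_0$, with probability tending to one, all of them therefore contain $n/2$ open sites. By Menger's theorem and planar duality there are then $n/2$ disjoint open left-right crossings. So the total number $\mathcal N$ of disjoint crossings satisfies $\E\mathcal N\ge n^{d-1}/4$ for large $n$.

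Let $Q=[0,nK)^d$, and let $Q'$ be its $CK$-neighborhood. The crossings give $\mathcal N$ simple paths of $G$ in $Q'$ from $\{x_1<0\}$ to $\{x_1\ge nK\}$, and each vertex lies on at most $C$ of them. Extend a competitor $w$ for $\m_{\be_1}(Q)$ by $\ell_{\be_1}$ outside $Q$. It increases by at least $nK$ along each path, and a simple path uses at most two edges of a star. Hence $nK\mathcal N\le C\sum_{x_s\in Q'}|dw|_s$. Since $c_f|dw|_s\le J_s(w)$ by \eqref{J} below, it follows that
\[
nK\mathcal N\le C\,\m_{\be_1}(Q)+C\sum_{x_s\in Q'\setminus Q}r_s .
\]
Thus $\E\m_{\be_1}(Q)\ge n^d/C-Cn^{d-1}$. By the domination \eqref{dom} below, $\E\m_{\be_1}(Q)/|Q|\to\varphi(\be_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.poisson}]
All these graphs are isotropic factors of $\mathcal P$, hence ergodic. If $x,y$ are Voronoi neighbors, some ball of radius $|x-y|/2$ touching $x$ is empty. So is one of $C$ balls of radius $|x-y|/4$ determined by $x$ and $|x-y|$. Thus, in all three models, two given points are joined with probability at most $C\exp(-|x-y|^d/C)$. The Mecke formula gives the moment bound.

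We verify Lemma \ref{l.block} for the full graphs, with $k_0$ independent of $K$. Let $Q_z=Kz+[-K,K]^d$.

(i) Call $z$ open if every point of $Q_z$ is at distance less than $K$ from $\mathcal P$. This has probability tending to one as $K\to\infty$. A generic small translate of the polygon through $Kz_0,\dots,Kz_N$ passes from cell to cell through facets. The nuclei of these cells form the required path. The same construction shows that the Delaunay graph is connected.

(ii) Call $z$ open if the graph induced on $Q_z$ has exactly one component of diameter larger than $K/50$, and this component comes within $K/50$ of every point of $Q_z$. For $r>r_c$ the probability of this event tends to one along a sequence $K\to\infty$. This follows from \cite{Pe,PP}; see \cite[Proposition 2.2]{AV} for this formulation. If $z,z'$ are open neighbors and $K$ is large, the large component of $Q_z$ contains a path of diameter at least $K/5$ in $Q_z\cap Q_{z'}$, starting near the center of this box. That path belongs to the large component of $Q_{z'}$, so the two components meet.

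(iii) Call $z$ open if $Kz+[0,K)^d$ contains a point of $\mathcal P$ and $B_{3\sqrt dK}(Kz)$ contains at most $k$ points. Points in neighboring open cubes are adjacent. Choose first $K$ and then $k$ large.

It remains to discard the finite clusters. Problem \eqref{cell} splits over connected components, so $\varphi$ is the sum of the contributions of the infinite cluster and of the finite ones. Let $\psi_N(x)=\ell_\nu(x-b)$ on each cluster of diameter at most $N$ with barycenter $b$, and $\psi_N=0$ elsewhere. On the union of the finite clusters $d\psi_N\to d\ell_\nu$ in $X$. By Proposition \ref{p.dens}(iii) their contribution vanishes. This also settles the case $r<r_c$.
\end{proof}

\begin{remark}\label{r.ruf}
Consider the setting of \cite[Theorem 4.3]{Ruf}. The law of the graph is invariant under $\Z^d$ and $SO(d)$, hence under all translations, and it is ergodic. The stars have bounded size, so (f1)--(f3) hold. The cells $\e\mathcal C(x)$ with nuclei in $D$ meet $D$ in volume at least $\e^d/C$, so $g_\e\to g$ in $L^q$ implies \eqref{G}. The graph is connected, and for $K\ge R$ all sites are open in case (i) above. Thus Theorem \ref{t.main} contains that result, and Theorem \ref{t.min} gives the convergence of minimizers in $L^q$.
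\end{remark}

\subsection{The role of the assumptions}
Connectedness does not exclude case (i) of Theorem \ref{t.main}. The minimal spanning tree of a planar Poisson process has one end \cite{Ale}. Each edge cuts off a finite set and so carries no net current, and every flux vanishes.

In the next two examples the interactions are pairwise, $m=1$ and $f(t)=\min\{t,1\}$. The lattice is shifted by an independent uniform point of $[0,1)^d$.

\begin{example}[Failure of the separation of scales]\label{ex.sep}
Let $n_k\ge1$, $k\in\Z$, be i.i.d.\ unbounded integers with $\E n_k^2<\infty$. In $\Z^2$ keep all horizontal edges. Between the rows $k$ and $k+1$ keep every $n_k$-th vertical edge, with independent uniform offsets. This graph is ergodic and connected, with bounded degrees and edge lengths.

By \eqref{kirch}, a flow has the same mean current through every gap between two rows, and this current is at most $\|\sigma\|_*/n_k$. So it vanishes, and $h(\be_2)=0$. By Proposition \ref{p.upper} below, the $\Gamma$-$\limsup$ of $F_\e$ vanishes at $u(z)=z_2$.

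On the other hand, send the current $n_k$ through each vertical edge of the $k$-th gap. The node law on row $k$ is restored by a stationary horizontal current bounded by $n_{k-1}+n_k$. The resulting $\sigma$ is square integrable and has vertical flux $1$. So the right-hand side of \eqref{cond} at $\be_2$ is at least $1/\av{\sigma^2}>0$.
\end{example}

\begin{example}[The first moment is sharp in Theorem \ref{t.hom}]\label{ex.moment}
Take primes $P_n\ge11$ with $4\le P_{n+1}/P_n\to\infty$, let $L_n=\lfloor P_n/4\rfloor$, and let $o_n$ be independent and uniform modulo $P_n$. To the edges $(x,x+\be_i)$ of $\Z^d$ add the \emph{level $n$} edges $(x,x+L_n\be_1)$ with $x_1\equiv o_n$ modulo $P_n$. The graph is connected and, by the Chinese remainder theorem, ergodic. Moreover $\av{1+|e|^t}<\infty$ for all $0<t<1$. We claim that on $D=(0,1)^d$ the $\Gamma$-limit does not exist at $u=4\cdot\one_{\{z_1>1/2\}}$.

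Let first $\e=(P_nP_{n+1})^{-1/2}$. For large $n$, edges of level above $n$ do not fit into $D$. Each interval of abscissae not covered by level $k$ contains a whole such interval for level $k-1$. Hence, within distance $2P_n$ of $\{x_1=1/(2\e)\}$, some parallel plane is crossed by no edge of level at most $n$. Jumping there, we see that the $\Gamma$-$\limsup$ along this sequence is at most $1$.

Now let $a_n\in(0,P_n]$ be the first positive abscissa of a root of level $n$, and let $\e=1/(2a_n+L_n)$. Each lattice line in $D$ parallel to $\be_1$ carries a cycle made of one edge of level $n$ and $L_n$ short edges. It is centered at $z_1=1/2$, and for large $n$ it spans an interval of length at least $1/10$. If $u_\e\to u$ in measure, all but $o(\e^{1-d})$ of these cycles contain a vertex with $u_\e\le1$ and one with $u_\e\ge3$. Each of the two arcs joining them has at most $1/\e$ edges, so it costs at least $\e^{d-1}$ by the Cauchy--Schwarz inequality. The $\Gamma$-$\liminf$ along this sequence is thus at least $2$.
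\end{example}

\section{Homogenization: proof of Theorem \ref{t.hom}}\label{s.hom}
\subsection{The effective densities}
Let $s$ have $k$ edges, and let $a_1^\pm\ge\dots\ge a_k^\pm$ be the numbers $(dw(e))^\pm$, $e\in s$. Considering separately the levels above and below $w(x_s)$ gives
\[
J_s(w)=\sum_{l=1}^k\big(\beta(l,k)-\beta(l-1,k)\big)(a_l^++a_l^-).
\]
The coefficients are nonnegative with sum at most $C_f$, and order statistics are $1$-Lipschitz for the maximum norm. Hence
\begin{equation}\label{J}
c_f|dw|_s\le J_s(w),\qquad |J_s(w)-J_s(w')|\le2C_f|d(w-w')|_s\le4C_f\max_s|w-w'| .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p.dens}]
(i) For $\chi\in d\ell_\xi+\Pot$ and a flow $\sigma$ we have $\av{\chi^2}\ge2\av{\sigma\chi}-\av{\sigma^2}=2\xi\cdot j(\sigma)-\av{\sigma^2}$. Conversely, let $t>0$ with $t^2<h(\xi)$. The space $L^2$ of square integrable stationary edge functions embeds continuously in $X$. So its closed ball of radius $t$ is convex and weakly compact in $X$, and it misses the closed affine space $d\ell_\xi+\Pot$. Strict separation gives a flow with $\xi\cdot j(\sigma)>t\av{\sigma^2}^{1/2}$. Optimizing over its multiples shows that the supremum exceeds $t^2$.

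If $h(\xi)<\infty$, the minimizer is the unique element of $(d\ell_\xi+\Pot)\cap L^2$ orthogonal to the closed subspace $\Pot\cap L^2$ of $L^2$. This characterization is linear in $\xi$.

(ii) The set function $\m_\nu$ is stationary. It is subadditive on disjoint sets: combine competitors, and use \eqref{J} with $w'=\ell_\nu$ for the stars that are contained in the union but in neither set. Testing with $\ell_\nu$, and replacing $w$ by $w+\ell_{\nu'-\nu}$, we find
\begin{equation}\label{dom}
0\le\m_\nu(A)\le|\nu|M(A),\qquad|\m_\nu(A)-\m_{\nu'}(A)|\le|\nu-\nu'|M(A),
\end{equation}
where $M(A)=2C_f\sum_{x_s\in A}r_s$ is a stationary random measure of finite intensity.

For such a dominated stationary subadditive process, the subadditive ergodic theorem \cite{AK}, \cite[Theorem 4.1]{LM} states that, for each cube $Q$, $\m_\nu(nQ)/|nQ|$ converges almost surely as $n\to\infty$ to a limit independent of $Q$. We apply it to rational $\nu$ and rational cubes. The inequality
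\[
\m_\nu(A)\le\m_\nu(A')+|\nu|M(A\setminus A')\qquad(A'\subset A)
\]
and Lemma \ref{l.erg} extend the convergence to real dilations. They also show that the limit is invariant under all $\tau_z$, so it is a constant $\varphi(\nu)$. Filling $A$ with cubes gives $\limsup\e^d\m_\nu(A/\e)\le\varphi(\nu)|A|$. The opposite inequality follows from $\m_\nu(Q/\e)\le\m_\nu(A/\e)+\m_\nu((Q\setminus A)/\e)$ for a cube $Q\supset A$. By \eqref{dom} all this extends to every $\nu$. Symmetry and homogeneity are inherited from $J_s$.

(iii) The equality is the Hahn--Banach theorem. Let $Q$ be a unit cube. Test $\m_\nu(Q/\e)$ with $\ell_\nu+\psi$, where $\psi$ is bounded and stationary. Stars meeting both $Q/\e$ and its complement are long or rooted near the boundary, so they are negligible. Hence $\varphi(\nu)\le2C_f\|d\ell_\nu+d\psi\|_X$.

Conversely, let $\sigma$ be a flow with $\|\sigma\|_*\le1$ and let $w$ be a competitor. By \eqref{kirch} for $(w-\ell_\nu)\one_{Q/\e}$,
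\[
\sum_{s\subset Q/\e}\sum_{e\in s}\sigma\,d\ell_\nu\le\sum_{s\subset Q/\e}|dw|_s+2\sum_{s\not\subset Q/\e}\max_{s\cap Q/\e}|w-\ell_\nu| .
\]
Together with \eqref{J} and Lemma \ref{l.erg} this gives $\nu\cdot j(\sigma)\le C\varphi(\nu)$.
\end{proof}

\subsection{The lower bound}
\begin{lemma}\label{l.parts}
Let $\sigma$ be a flow. Almost surely, for all uniformly bounded scalar $v_\e\in\PC$ converging to $v$ in measure on $D$, and all $\theta\in C^1_c(D)$,
\begin{equation}\label{parts}
\e^{d-1}\sum_{\e s\subset D}\theta(\e x_s)\sum_{e\in s}\sigma(e)\,d_\e v_\e(e)\to-\int_Dv\,j(\sigma)\cdot\nabla\theta\,dz .
\end{equation}
In particular, if $G$ is nondegenerate, then $|Dv|(D)\le C\liminf V_\e(v_\e)$.
\end{lemma}
\begin{proof}
The stars with $\theta(\e x_s)\ne0$ and $\e s\not\subset D$ are long, and each would contribute $O(\e^{d-1})$. By Lemma \ref{l.erg}(ii) we may include them. By \eqref{kirch} for $\theta v_\e$, the sum then equals $-\e^{d-1}\sum_e\sigma(e)v_\e(\e y_e)d_\e\theta(e)$. We have $\e^{-1}d_\e\theta(e)=\nabla\theta(\e y_e)\cdot\vec e+o(1)$ uniformly for $|e|\le N$. The other edges contribute at most $C\av{|e|\one_{|e|>N}}$ in the limit. Lemma \ref{l.erg}(i) gives \eqref{parts}. For the last claim use flows with fluxes $\be_1,\dots,\be_d$.
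\end{proof}

If $\|\p_s\|\le1$, then $|d_\e u|_s\le(\e\|\p_s\|)^{1/2}\le\e+\|\p_s\|$ for $\e s\subset D$. Otherwise $f(\p_s)\ge c_f$. Hence, for small $\e$,
\begin{equation}\label{TV}
V_\e(u)\le C(1+\|u\|_\infty)F_\e(u)+C .
\end{equation}

\begin{proposition}\label{p.lower}
Let $G$ be nondegenerate. Almost surely, if $u_\e\in\PC$ are uniformly bounded, $u_\e\to u$ in measure and $\liminf F_\e(u_\e)<\infty$, then $u\in SBV^2(D,\R^m)$ and $F(u)\le\liminf F_\e(u_\e)$.
\end{proposition}
\begin{proof}
Pass to a subsequence realizing the $\liminf$, along which the measures $\e^{d-1}\sum_{\e s\subset D}f(\p_s)\delta_{\e x_s}$ converge weakly$^*$ in $D$ to some $\lambda$. Then $\lambda(D)\le\liminf F_\e(u_\e)$. By \eqref{TV} and Lemma \ref{l.parts}, $u\in BV$. We show that $D^cu=0$ and
\begin{equation}\label{twobounds}
\lambda\ge\alpha h(\nabla u)\,dz,\qquad\lambda\ge\varphi(\nu_u)\Hd\llcorner S_u .
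\end{equation}
The two lower bounds are mutually singular, so this proves the proposition.

\medskip\noindent\textbf{Step 1} The bulk term.
Fix in advance countably many flows whose pairs $(j(\sigma),\av{\sigma^2})$ are dense among all such pairs. Given $\delta\in(0,1)$, call a star with $\e s\subset D$ \emph{elastic} if $\|\p_s\|\le\delta$ and \emph{broken} otherwise. Along a further subsequence, for each component $u^k_\e$,
\[
\e^{d-2}\sum_{s\text{ elastic}}\sum_{e\in s}|d_\e u^k_\e(e)|^2\,\delta_{\e x_s}\overset{*}{\rightharpoonup}\mu^k .
\]
By (f2), $\alpha_\delta\sum_k\mu^k\le\lambda$, where $\alpha_\delta\to\alpha$ as $\delta\to0$.

Let $\Phi_\eta(t)=\dist(t,2\eta\Z)$ and apply \eqref{parts} to $v_\e=\Phi_\eta(u^k_\e)$. On elastic stars use $2\e^{d-1}|\sigma\,d_\e v_\e|\le\e^{d-2}|d_\e u_\e^k|^2+\e^d\sigma^2$. On broken stars use $|d_\e v_\e|\le\eta$ and $f(\p_s)\ge c_f\delta$. This gives, as measures,
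\[
2|j(\sigma)\cdot D\Phi_\eta(u^k)|\le\mu^k+\av{\sigma^2}\,dz+\frac{2\eta\|\sigma\|_*}{c_f\delta}\lambda .
\]
Since $|\Phi_\eta'|=1$ outside a discrete set, the chain rule \cite[Proposition 3.92 and Theorem 3.99]{AFP} shows that the diffuse part of the left-hand side is $2|j(\sigma)\cdot(\nabla u^k\,dz+D^cu^k)|$, for every $\eta$. Let $\eta\to0$.

The singular parts satisfy $2|j(\sigma)\cdot D^cu^k|\le\mu^k$. The same holds for all multiples of $\sigma$, so $j(\sigma)\cdot D^cu^k=0$. By nondegeneracy $D^cu=0$. The absolutely continuous parts satisfy $2j(\sigma)\cdot\nabla u^k-\av{\sigma^2}\le d\mu^k/dz$ a.e. Take the supremum over our flows, use Proposition \ref{p.dens}(i), sum over $k$ and let $\delta\to0$. This is the first bound in \eqref{twobounds}.

\medskip\noindent\textbf{Step 2} A comparison with $J_s$.
Let $\Phi:\R^m\to[0,1]$ be Lipschitz and $\kappa>0$. By (f3), choose $t\ge1$ such that $\beta(l,k)$ is at most $1+\kappa$ times the value of $f$ on $l$ entries $t$ and $k-l$ zeros, for all $l\le k$. Let $\e s\subset D$, and suppose that $l$ of the $k$ entries of $\p_s$ are at least $t$. Let $M_s$ be the maximum of $|d_\e u_\e|$ over the other edges.

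The levels of $\Phi(u_\e)$ that cut one of these other edges have measure at most $2\operatorname{Lip}(\Phi)M_s$. All remaining levels cost at most $\beta(l,k)$. Evaluating $J_s$ on the values at the rescaled vertices, we obtain
\begin{equation}\label{compare}
J_s(\Phi(u_\e))\le(1+\kappa)f(\p_s)+2C_f\operatorname{Lip}(\Phi)M_s,\qquad M_s^2\le\e t\,c_f^{-1}f(\p_s).
\end{equation}
By the Cauchy--Schwarz inequality, for a cylinder $A\Subset D$,
\begin{equation}\label{Ms}
\limsup_{\e\to0}\e^{d-1}\sum_{\e s\subset A}M_s\le C_\kappa|A|^{1/2}\lambda(\overline A)^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 3} The surface term.
Let $\vartheta$ be the density of $\lambda$ with respect to $\Hd\llcorner S_u$. The set $S_u$ is countably rectifiable. So $\Hd$-a.e.\ $z_0\in S_u$ is an approximate jump point, with normal $\nu$, at which
\[
\varrho^{1-d}\lambda(z_0+\varrho\,\cdot)\overset{*}{\rightharpoonup}\vartheta(z_0)\Hd\llcorner\nu^\perp\quad\text{as }\varrho\to0
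\]
(see \cite[Theorems 2.56 and 2.83]{AFP}). Fix such a point, and choose $\Phi$ with $\Phi(u^+(z_0))=1$ and $\Phi(u^-(z_0))=0$. For $\delta>0$ let
\[
Z=\{z:\ |\nu\cdot z|<\delta,\ |z-(\nu\cdot z)\nu|<1\},\qquad\theta\in C^1_c(Z,[0,1]).
\]
Put $Z_\varrho=z_0+\varrho Z$, $\theta_\varrho=\theta((\cdot-z_0)/\varrho)$, $\ell=\ell_\nu(\cdot-z_0)$, and
\[
w_\e=\delta\varrho\,(2\Phi(u_\e)-1),\qquad\tilde w_\e=w_\e+(1-\theta_\varrho)(\ell-w_\e).
\]
Up to an additive constant, $\e^{-1}\tilde w_\e(\e\,\cdot)$ is a competitor for $\m_\nu(Z_\varrho/\e)$. The second sum in \eqref{cell} is $o(\e^{-d})$ by Lemma \ref{l.erg}: a star that meets $\supp\theta_\varrho$ and leaves $Z_\varrho$ is long, and its penalty is $O(1/\e)$. For $\e s\subset Z_\varrho$, \eqref{J} and the discrete product rule give
\[
J_s(\tilde w_\e)\le J_s(w_\e)+C(1-\theta_\varrho(\e x_s))\big(J_s(w_\e)+\e r_s\big)+C\sum_{e\in s}|\ell-w_\e|(\e y_e)\,|d_\e\theta_\varrho(e)| .
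\]
Note that $J_s(w_\e)=2\delta\varrho J_s(\Phi(u_\e))$. Multiply by $\e^{d-1}$, sum, and let $\e\to0$. By Proposition \ref{p.dens}(ii), \eqref{compare}, \eqref{Ms} and Lemma \ref{l.erg},
\begin{align*}
\varphi(\nu)|Z|\varrho^d\le{}&2\delta\varrho(1+\kappa)\int_{\overline{Z_\varrho}}\big(1+C(1-\theta_\varrho)\big)\,d\lambda+C_{\kappa,\Phi}\,\varrho^{1+d/2}\lambda(\overline{Z_\varrho})^{1/2}\\
&+C\int_{Z_\varrho}(1-\theta_\varrho)\,dz+C\int_{Z_\varrho}|\ell-\delta\varrho(2\Phi(u)-1)|\,|\nabla\theta_\varrho|\,dz .
\end{align*}
The second term on the right is $O(\varrho^{d+1/2})$. Divide by $\varrho^d$, and let $\varrho\to0$ and then $\kappa\to0$:
\begin{align*}
\varphi(\nu)|Z|\le{}&2\delta\vartheta(z_0)\int_{Z\cap\nu^\perp}\big(1+C(1-\theta)\big)\,d\Hd\\
&+C\int_Z\Big(1-\theta+|\nu\cdot z-\delta\operatorname{sign}(\nu\cdot z)|\,|\nabla\theta|\Big)\,dz .
\end{align*}
Let $\theta\uparrow\one_Z$ with $|\nabla\theta|\,dz\overset{*}{\rightharpoonup}\Hd\llcorner\partial Z$. The factor in front of $|\nabla\theta|$ vanishes on the top and bottom of $Z$. It is at most $\delta$ on the lateral boundary, whose area is $C\delta$. Since $|Z|=2\delta\Hd(Z\cap\nu^\perp)$, we get $\varphi(\nu)\le\vartheta(z_0)+C\delta$. Let $\delta\to0$.
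\end{proof}

\subsection{The upper bound and conclusion}
Nondegeneracy is not needed for the constructions in this subsection.

\begin{lemma}[Corrected coordinates]\label{l.coord}
Let $h$ be finite and $\chi=(\chi_{\be_1},\dots,\chi_{\be_d})$. Almost surely there are maps $X_\e:\e\LL\to\R^d$ with $\sup_x|X_\e(\e x)-\e x|\to0$ such that $d_\e X_\e=\e\chi$ on all but $o(\e^{1-d})$ of the stars rooted in $D/\e$.
\end{lemma}
\begin{proof}
We treat one component, $\chi_\xi=d\ell_\xi+w$ with $w\in\Pot$. Choose bounded stationary $\psi_n$ with $d\psi_n\to w$ in $X$ and almost everywhere. Then $w$ has zero circulation along every cycle, so $w=dW$ for some $W:\LL\to\R$. Let $\{\cdot\}$ denote the fractional part. For $\eta>0$ and $t\in(0,1)$ set
\[
X(\e x)=\e\ell_\xi(x)+\e\psi_n(x)+\eta\Big\{\frac{\e(W-\psi_n)(x)}{\eta}+t\Big\}.
\]
This function is within $\e\|\psi_n\|_\infty+\eta$ of $\ell_\xi$. It satisfies $d_\e X=\e\chi_\xi$ on each star on which the corresponding integer part is constant. For a given star this fails for a set of $t$ of measure at most $2\e|w-d\psi_n|_s/\eta$. So, for a suitable $t$, the number of exceptional stars multiplied by $\e^{d-1}$ is at most $2|D|\,\|w-d\psi_n\|_X/\eta+o(1)$. Let $n\to\infty$, then $\eta\to0$, and take a diagonal family.
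\end{proof}

\begin{lemma}[Flat interfaces]\label{l.flat}
Almost surely the following holds. Let $H=\{\ell_\nu>c\}$ with $|\nu|=1$, let $\Pi=\partial H$, and let $0\le\zeta\in C_c(\R^d)$. There are $A_\e\subset\LL$ such that $\e A_\e$ agrees with $H\cap\e\LL$ outside an $o(1)$-neighborhood of $\Pi$, and
\[
\limsup_{\e\to0}\e^{d-1}\sum_s\zeta(\e x_s)\beta_s(A_\e)\le\varphi(\nu)\int_\Pi\zeta\,d\Hd .
\]
\end{lemma}
\begin{proof}
Fix $0<\eta<r$ and partition $\R^d$ into congruent cubes $Q$ of diameter $\eta$. On each $Q/\e$ let $w$ be optimal for $\m_\nu(Q/\e)$ up to an error $1$. Truncating $w$ to the closed range of $\ell_\nu$ on $Q/\e$ increases no term of \eqref{cell}. So we may assume that $\e|w-\ell_\nu|\le\eta$.

Consider the sets $A^t=\{\e w>t\}$ for $|t-c|<r$. The average of $\beta_s(A^t)$ over $t$ is at most $\e J_s(w)/(2r)$. Stars with $\e r_s\ge\eta$ are negligible by Lemma \ref{l.erg}(ii). Any other star cut by some $A^t$ lies, after rescaling, within distance $r+3\eta$ of $\Pi$. By \eqref{J}, $J_s(w)$ is at most the sum of the contributions of $s$ to the problems \eqref{cell} of the cubes that it meets. Hence, for some $t$,
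\[
\e^{d-1}\sum_s\zeta(\e x_s)\beta_s(A^t)\le\frac1{2r}\sum_{\dist(Q,\Pi)\le r+3\eta}\Big(\sup_{Q+B_\eta}\zeta\Big)\e^d\m_\nu(Q/\e)+o(1).
\]
As $\e\to0$, $\eta\to0$ and $r\to0$, in this order, the right-hand side tends to $\varphi(\nu)\int_\Pi\zeta\,d\Hd$. A diagonal argument concludes the proof.
\end{proof}

\begin{lemma}[A dense class]\label{l.dense}
Let $u\in SBV^2(D,\R^m)\cap L^\infty$ and $\kappa>0$. There is a function $v=v_0+\sum_{i=1}^nv_i\one_{H_i}$, with $v_i\in C^\infty_c(\R^d,\R^m)$ and half-spaces $H_i$ with distinct boundaries $\Pi_i$ and unit normals $\nu_i$, that has the following properties. Put $K_i=\Pi_i\cap\supp v_i\cap\overline D$.
\begin{itemize}
\item[(i)] $\|v-u\|_{L^1(D)}+\|\nabla v-\nabla u\|_{L^2(D)}\le\kappa$, and
\[
\sum_i\varphi(\nu_i)\Hd(K_i)\le\int_{S_u}\varphi(\nu_u)\,d\Hd+\kappa .
\]
\item[(ii)] There is a finite union $O$ of disjoint open balls in $D$ with $\sum_i\Hd(K_i\setminus O)\le\kappa$. Each ball is centered on one $\Pi_i$ and has positive distance from the others, and all of $v_0,\dots,v_n$ are constant on it.
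\end{itemize}
\end{lemma}
\begin{proof}
Extend $u$ by local reflections to a ball $B\supset\overline D$, with $\Hd(S_u\cap\partial D)=0$. By (B2) we may assume that $\overline{S_u}$ lies in finitely many hyperplanes $\Pi_i$ and that $u$ is Lipschitz on each component of $B\setminus\bigcup_i\Pi_i$, provided that we measure the surface energy on $\overline D$.

The set $\bigcup_{i\ne k}\Pi_i\cap\Pi_k$ has codimension two and hence zero capacity. So there are Lipschitz functions with values in $[0,1]$ that vanish near it and converge to $1$ in $H^1(B)$. After multiplying $u$ by one of them, the jump of $u$ across each $\Pi_i$ is a Lipschitz function on $\Pi_i\cap B$ supported in $\overline{S_u}$. Extend it to a Lipschitz function $v_i$ on $\R^d$ that is constant in the direction $\nu_i$. Then $v_0=u-\sum_iv_i\one_{H_i}$ has no jumps, so it is Lipschitz in $B$.

Cut off the $v_i$ outside a neighborhood of $\overline D$ and mollify them. Then translate everything slightly, so that $\Hd(\Pi_i\cap\partial D)=0$. The new sets $K_i$ are translates of subsets of arbitrarily small neighborhoods in $\Pi_i$ of the old compact sets. So (i) holds with $\kappa/2$.

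By Vitali's theorem, finitely many disjoint closed balls in $D$ of radius at most $r$, each centered on one $\Pi_i$ and missing the others, cover $D\cap\bigcup_i\Pi_i$ up to measure $\kappa/2$. Shrinking them by a factor close to $1$, independent of $r$, gives $O$. Let $\Psi$ be a smooth map that is the identity outside the original balls, maps each of them into itself, and sends each shrunken ball to its center. We may bound $\nabla\Psi$ independently of $r$, while the balls have total volume $O(r)$. For small $r$, replacing each $v_i$ by $v_i\circ\Psi$ gives (ii) and preserves (i).
\end{proof}

\begin{proposition}\label{p.upper}
Almost surely, for all $u\in SBV^2(D,\R^m)\cap L^\infty$ the $\Gamma$-$\limsup$ of $F_\e$ in $L^0$ is at most
\[
\alpha\int_Dh(\nabla u)\,dz+\int_{S_u}\varphi(\nu_u)\,d\Hd,
\]
provided that $h$ is finite or $\nabla u=0$.
\end{proposition}
\begin{proof}
Fix $\kappa>0$ and take $v$ from Lemma \ref{l.dense}. Choose $0\le\zeta_i\in C_c(\R^d)$ with $\zeta_i\ge1$ near $K_i$, with $\zeta_i\ge C_f/c_f$ near $K_i\setminus O$, and such that
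\[
\sum_i\varphi(\nu_i)\int_{\Pi_i}\zeta_i\,d\Hd\le\int_{S_u}\varphi(\nu_u)\,d\Hd+C\kappa .
\]
Let $A^i_\e$ be given by Lemma \ref{l.flat} for $H_i$ and $\zeta_i$. If $h$ is finite, take $X_\e$ and $\chi$ from Lemma \ref{l.coord}. Otherwise let $X_\e$ be the identity and $\chi=\vec e$. Define
\[
u_\e=v_0(X_\e)+\sum_iv_i(X_\e)\one_{\e A^i_\e}.
\]
Then $u_\e\to v$ in measure. Every star costs at most $C_f\e^{d-1}$. After discarding $o(\e^{1-d})$ stars, we may therefore assume that all stars rooted in $D/\e$ satisfy $d_\e X_\e=\e\chi$ and, uniformly, $\e r_s=o(1)$. Call such a star \emph{$i$-active} if $A_\e^i$ cuts it and $v_i(X_\e)$ does not vanish identically on it.

\medskip\noindent\textbf{Step 1} Active stars.
If $s$ is $i$-active, then $\e s$ and $X_\e(\e s)$ lie within distance $o(1)$ of a point of $K_i$. By compactness, for small $\e$ there are two possibilities. If $\zeta_i(\e x_s)\ge C_f/c_f$, then $f(\p_s)\le C_f\le\zeta_i(\e x_s)\beta_s(A^i_\e)$. Otherwise both sets lie in one ball of $O$ centered on $\Pi_i$. Then $u_\e$ is constant on each of the two parts into which $A^i_\e$ splits $s$, and (f1) gives $f(\p_s)\le\beta_s(A^i_\e)\le\zeta_i(\e x_s)\beta_s(A^i_\e)$. By Lemma \ref{l.flat}, the active stars contribute at most $\int_{S_u}\varphi(\nu_u)\,d\Hd+C\kappa$ in the limit.

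\medskip\noindent\textbf{Step 2} Inactive stars when $h$ is finite.
The functions $Y_\e=\nabla v_0(X_\e)+\sum_i\nabla v_i(X_\e)\one_{\e A^i_\e}$ are bounded and converge to $\nabla v$ in measure. On inactive stars Taylor's formula gives
\begin{equation}\label{taylor}
|\e^{-1}d_\e u_\e(e)-Y_\e(\e x_s)\chi(e)|\le C_v|\chi(e)|\min\{1,\e|\chi(e)|\}.
\end{equation}
Put $b_s=\sum_{e\in s}|\chi(e)|^2$. By (f2), the stars with $b_s>N$ contribute at most $C_v\av{b_s\one_{b_s>N}}$ in the limit. On the others $\|\p_s\|\le C_vN\e$. They contribute at most
\[
(\alpha+o(1))\,\e^d\sum_{\e x_e\in D}|Y_\e(\e x_e)\chi(e)|^2+o(1).
\]
By Lemma \ref{l.erg} and $\av{|\xi\cdot\chi|^2}=h(\xi)$, this tends to $\alpha\int_Dh(\nabla v)$. Let $N\to\infty$. Since $h$ is a quadratic form, a diagonal argument as $\kappa\to0$ proves the claim.

\medskip\noindent\textbf{Step 3} Inactive stars when $h$ is not finite and $\nabla u=0$.
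Now \eqref{taylor} holds with $\chi=\vec e$, so
\[
\limsup_{\e\to0}\e^{d-1}\sum_{s\text{ inactive}}|d_\e u_\e|_s\le C\int_D|\nabla v|\,dz\le C\kappa .
\]
Replace $u_\e$ by $\eta\lfloor u_\e/\eta+t\rfloor$, componentwise, with $\eta=\sqrt\kappa$ and $t\in(0,1)^m$. This changes $u_\e$ by at most $C\sqrt\kappa$, and Step 1 remains valid. The new function is nonconstant on $s$ for a set of $t$ of measure at most $C|d_\e u_\e|_s/\eta$. So for a suitable $t$ the inactive stars contribute at most $C\sqrt\kappa$ in the limit. Let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.hom}]
Assume (a) or (b). Let $u_\e\to u$ in measure with $\liminf F_\e(u_\e)<\infty$. Proposition \ref{p.lower}, applied to $T_Nu_\e$, gives $F(T_Nu)\le\liminf F_\e(u_\e)$. By nondegeneracy and (B1), $u\in GSBV^2$ and $F(u)=\lim_NF(T_Nu)$. This proves the lower bound in all our topologies.

For bounded $u$, Proposition \ref{p.upper} gives a recovery sequence in $L^0$. After truncation it is uniformly bounded, so it converges in every $L^r$. For general $u$ with $F(u)<\infty$, use $F(T_Nu)\to F(u)$ and the lower semicontinuity of the $\Gamma$-$\limsup$.

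In case (c), $h=\varphi=0$ by Proposition \ref{p.dens}. The $\Gamma$-$\limsup$ then vanishes on smooth functions, and by density everywhere.
\end{proof}

\section{Connected graphs: proof of Theorems \ref{t.comp}, \ref{t.sep} and \ref{t.min}}\label{s.comp}
\begin{proof}[Proof of Theorem \ref{t.comp}]
We may assume that $v_\e$ is scalar with $|v_\e|\le1$. Fix an open set $D'\Subset D$. We show that each field $v_\e\be_i$ is close in $L^1(D')$ to a field whose divergence is bounded in $L^1(D')$.

\medskip\noindent\textbf{Step 1} A field with bounded divergence.
Let $\sigma$ be a flow with flux $\be_i$. Let $\eta$ be a smooth, compactly supported probability density. For $K\in\mathbb N$ put
\[
\eta_K=\eta*\big(K^{-d}\eta(\cdot/K)\big),\qquad k_e(z)=\int_0^1\eta_K(z-x_e-t\vec e\,)\,dt .
\]
Define
\begin{gather*}
j_K(z)=\sum_e\sigma(e)k_e(z)\vec e,\qquad a(z)=\sum_e|\sigma(e)|\,|e|\,k_e(z),\\
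Y^i_\e(z)=\sum_e\sigma(e)v_\e(\e y_e)k_e(z/\e)\vec e .
\end{gather*}
By \eqref{H} these sums are locally finite, and $j_K$ and $a$ are integrable stationary fields. The field $j_K$ is the average at scale $K$ of a fixed stationary field with mean $\be_i$. So $\E|j_K(0)-\be_i|\to0$ by the mean ergodic theorem.

Since $\vec e\cdot\nabla k_e(z)=\eta_K(z-x_e)-\eta_K(z-y_e)$, the node law \eqref{kirch} gives
\[
\dv Y^i_\e(z)=\e^{-1}\sum_e\sigma(e)\,\eta_K(z/\e-x_e)\,d_\e v_\e(e).
\]
Together with Lemma \ref{l.erg}(ii), this yields $\|\dv Y^i_\e\|_{L^1(D')}\le\|\sigma\|_*V_\e(v_\e)+o(1)$.

\medskip\noindent\textbf{Step 2} Comparison with $v_\e\be_i$.
Let $a_N(z)$ be the part of the sum $a(z)$ that comes from those $e$ whose tip cannot be joined to the nucleus of the cell containing $z$ by edges of stars contained in $B_N(z)$. Since $G$ is connected, $\E a_N(0)\to0$ by dominated convergence. For the other edges, with $z/\e$ in place of $z$,
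\[
|v_\e(\e y_e)-v_\e(z)|\le b_\e(z):=2\sum_{s\subset B_N(z/\e)}|d_\e v_\e|_s .
\]
For small $\e$ we have $\int_{D'}b_\e\le2|B_N|\,\e V_\e(v_\e)\to0$. Moreover, for a.e.\ $z$,
\[
|Y^i_\e(z)-v_\e(z)\be_i|\le|j_K(z/\e)-\be_i|+a(z/\e)\min\{b_\e(z),2\}+2a_N(z/\e).
\]
By the ergodic theorem $a(\cdot/\e)$ is equi-integrable, so the middle term tends to zero in $L^1(D')$. Letting $\e\to0$ and then $N\to\infty$, we obtain
\[
\limsup_{\e\to0}\|Y^i_\e-v_\e\be_i\|_{L^1(D')}\le|D'|\,\E|j_K(0)-\be_i| .
\]
Given $\delta>0$, fix $K$ so that the right-hand side is less than $\delta$ for all $i$.

\medskip\noindent\textbf{Step 3} Conclusion.
Let $\theta\in C_c^\infty(D')$ and $\rho^i_\e=v_\e\be_i-Y^i_\e$. Then
\[
\Delta(\theta v_\e)=\sum_i\partial_i\dv(\theta Y^i_\e)+\sum_{i,k}\partial_i\partial_k(\theta\rho^i_{\e,k}).
\]
For fixed $\e$, the functions $\theta v_\e$, $\dv(\theta Y^i_\e)$ and $\theta\rho^i_\e$ are bounded with compact support. With the fundamental solution $\Gamma$ of the Laplacian and the Riesz transforms $R_i$, we get
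\[
\theta v_\e=\sum_i\partial_i\Gamma*\dv(\theta Y^i_\e)-\sum_{i,k}R_iR_k(\theta\rho^i_{\e,k}).
\]
The functions $\dv(\theta Y^i_\e)$ are bounded in $L^1$ with fixed compact support, and $\partial_i\Gamma\in L^1_{\rm loc}$. So the first sum is precompact in $L^1(D)$ by the Kolmogorov--Riesz theorem. The operators $R_iR_k$ are of weak type $(1,1)$ \cite[Chapter II]{St}. Hence, for small $\e$, the modulus of the second sum exceeds $\sqrt\delta$ on a set of measure at most $C\sqrt\delta$, with $C$ independent of $\delta$.

As $\delta$ is arbitrary, the sequence $\theta v_\e$ is totally bounded in $L^0(D)$. Since $\theta$ and $D'$ are arbitrary and $|v_\e|\le1$, the sequence $v_\e$ is precompact in $L^1(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sep}]
Since $d\ell_\xi\in L^2$, it suffices to show that $\Pot\cap L^2$ is the $L^2$-closure of the gradients $d\psi$. So let $w\in\Pot\cap L^2$, and let $\sigma\in L^2$ be orthogonal to all these gradients. Then $\sigma$ satisfies \eqref{kirch}, although it may be unbounded. We have to prove that $\av{\sigma w}=0$.

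Let $W$ and $\psi_n$ be as in the proof of Lemma \ref{l.coord}. Define $W_\e\in\PC$ by $W_\e(\e x)=\e W(x)-c_\e$, where $c_\e$ is chosen so that $0$ is a median of $W_\e$ on $D$. Let $[\,\cdot\,]_\eta$ denote truncation to $[-\eta,\eta]$. The functions $v^n_\e=[W_\e-\e\psi_n(\cdot/\e)]_1$ differ from $[W_\e]_1$ by at most $\e\|\psi_n\|_\infty$, and
\[
\limsup_{\e\to0}V_\e(v_\e^n)\le|D|\,\|w-d\psi_n\|_X .
\]
By Theorem \ref{t.comp}, $[W_\e]_1$ is precompact. By Lemma \ref{l.parts}, each cluster point $v$ satisfies $|Dv|(D)\le C\|w-d\psi_n\|_X$ for all $n$. So $v$ is constant, and it is zero by the choice of $c_\e$. Thus $W_\e\to0$ in measure on $D$.

Take $\theta\in C_c^1(D)$ with $\int\theta=1$. By \eqref{kirch},
\[
\e^{d-1}\sum_e\sigma(e)\theta(\e x_e)\,d_\e[W_\e]_\eta(e)=-\e^{d-1}\sum_e\sigma(e)[W_\e]_\eta(\e y_e)\,d_\e\theta(e).
\]
We have $|d_\e[W_\e]_\eta|\le\e|w|$, and $d_\e[W_\e]_\eta=\e w$ unless $|W_\e|>\eta$ at an endpoint. Since $\av{|\sigma w|}<\infty$, Lemma \ref{l.erg} shows that the left-hand side tends to $\av{\sigma w}$. In the limit the right-hand side has modulus at most $C\eta\av{|\sigma||e|}$, which is finite. Let $\eta\to0$.
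\end{proof}

\begin{proof}[Proof of Theorem \ref{t.min}]
Denote the discrete fidelity term by $\Lambda_\e$. If $u_\e\to u$ in measure, Lemma \ref{l.erg} gives for each $N$
\begin{equation}\label{fid}
\e^d\sum_{\e x\in D}\min\{|u_\e-g_\e|^q(\e x),N\}\to\gamma\int_D\min\{|u-g|^q,N\}\,dz .
\end{equation}
With Theorem \ref{t.hom}, this proves the lower bound. For bounded $u$ we have a uniformly bounded recovery sequence for $F$. Along it, \eqref{fid} and \eqref{G} give $\Lambda_\e(u_\e)\to\gamma\int_D|u-g|^q$. For general $u$ with $F_g(u)<\infty$, use $T_Nu\to u$ in $L^q$ and $F_g(T_Nu)\to F_g(u)$.

Now let $G$ be connected and nondegenerate, and let $F_{\e,g}(u_\e)\le C$. By \eqref{TV} and Theorem \ref{t.comp}, each sequence $T_Nu_\e$ is precompact. By \eqref{G}, $\e^d\sum_{\e x\in D}|u_\e(\e x)|^q\le C$. Distinguishing cells by their volume, we find for every $t>0$
\[
\limsup_{\e\to0}|D\cap\{|u_\e|>N\}|\le CtN^{-q}+|D|\av{|\mathcal C(x)|\one_{|\mathcal C(x)|>t}} .
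\]
Since $\av{|\mathcal C(x)|}=1$, the right-hand side is small if we choose first $t$ and then $N$ large. So $u_\e$ is precompact in $L^0$. The claims on infima and cluster points follow from the fundamental theorem of $\Gamma$-convergence.

Finally, let almost minimizers $u_\e$ converge in measure to $u$. Both terms of $F_{\e,g}$ satisfy the lower bound and their sum converges. Hence $\Lambda_\e(u_\e)\to\gamma\int_D|u-g|^q$. Subtracting \eqref{fid} shows that $u_\e$ satisfies the second condition in \eqref{G}. If the cell volumes are bounded, $|u_\e|^q$ is therefore equi-integrable on $D$, and $u_\e\to u$ in $L^q$. If they have finite moments of all orders, H\"older's inequality and Lemma \ref{l.erg} bound $u_\e$ in $L^r(D)$ for every $r<q$. This gives convergence in all these spaces.
\end{proof}

\end{document}
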